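# Completing prelaminations with a gradient map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthelmé, Bonatti and Mann characterized the pairs of prelaminations of the circle that can be completed to a pair of transverse singular foliations of the plane, and proved that the completion is unique. We give a short proof of the full theorem. The plane is obtained as the image of the disc under the gradient of an explicit convex function.

## 1. Introduction

A pair of transverse singular foliations of the plane has a circle at infinity [Fe, Bo], on which the leaves determine two families of chords. Barthelmé, Bonatti and Mann [BBM, Theorem A] found necessary and sufficient conditions for two families of chords to come from dense sets of leaves, and showed that the foliations are then unique. This is Theorem 1 below.

**Previous work.** The only proof I know is the original one, which takes about fifty lemmas and propositions. It enlarges the two families by "crossing geodesics", tracks how their combinatorics change, and applies a separate realization theorem. That theorem builds an abstract space from crossing pairs of chords, proves it Hausdorff and simply connected, and identifies its circle at infinity. Necessity and uniqueness are deduced from the same machinery.

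Related constructions start from different data. Baik–Jung–Kim [BJK] treat veering pairs of laminations, and Baik–Wu–Zhao [BWZ] extend their method to the full families of chords of a bifoliation. Frankel–Landry [FL, Part 1] start from two decompositions of the circle, collapse intersections of convex hulls, and use Moore's theorem. Bonatti–Marty [BM] treat a single foliation.

**What is new.** The statement is that of [BBM], with singularities and perfect fits allowed. The proof is simpler in three ways.

1. *One formula produces the plane.* We put a measure $\mu$ on the chords and take the gradient $\Phi$ of $x\mapsto\int\operatorname{dist}(x,\text{line through }\lambda)\,d\mu(\lambda)$. The circle maps to a Jordan curve, and the inside of that curve is the bifoliated plane. This replaces the arguments for the Hausdorff property, simple connectivity and the identification of the circle. Moore's theorem is not needed.
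2. *No crossing geodesics are added.* We take the closure of each family and discard its isolated chords. The discarded chords reappear automatically as leaves or faces.
3. *Uniqueness and necessity are proved directly,* without using the construction. Uniqueness is a closed-graph argument.

The map $\Phi$ is a continuous version of de Bruijn's dual of a line arrangement [dB]. Kovalev [Ko] uses maps of this kind to embed projective metrics. The fibres of $\Phi$ are intersections of convex sets like those collapsed in [FL]. Lemma 3 and part of Lemma 4 have counterparts in [BBM] and are reproved here. Beyond elementary measure theory, we use only classical plane topology: the Jordan–Schoenflies theorem, invariance of domain, the no-retraction theorem and the index formula.

## 2. Definitions and statement

Every statement made for one sign also holds with the signs exchanged.

**Chords.** Let $D$ be the open unit disc. We identify a pair of distinct points of $S^1$ with the closed chord joining them. Two chords *cross* if they are distinct and meet in $D$. A *chain* is a finite sequence of chords, each crossing the next.

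The *caps* of a chord $\lambda$ are the two components of $\bar D\setminus\lambda$. We say that $\lambda$ *separates* two points if they lie in different caps. It separates two chords that it does not cross if it separates their midpoints. Crossing a chord and separating two points are open conditions on $\lambda$.

A *prelamination* is a set of pairwise non-crossing chords. Its closure $\Lambda$ in the space of chords is again a prelamination. Its *gaps* are the closures of the components of $D\setminus\bigcup\Lambda$. These are the nontrivial complementary regions of [BBM]; the trivial ones impose no condition in the theorem. A gap is convex. Its boundary consists of points of $S^1$ and chords of $\Lambda$, called its *sides*. We use the following elementary facts freely.

- There are countably many gaps and sides, and a chord crosses at most two sides of a gap.
- Given $\lambda\in\Lambda$ and a cap $H$ of $\lambda$, either $\lambda$ is a side of a gap in $\bar H$, or it is a limit of chords of $\Lambda$ from within $H$.
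- If no chord of $\Lambda$ separates any two members of a set of at least two chords of $\Lambda$, then they are all sides of one gap.

**Linkage graphs.** Let $L^+,L^-$ be prelaminations with closures $\Lambda^+,\Lambda^-$. Put $L=L^+\cup L^-$ and $\Lambda=\Lambda^+\cup\Lambda^-$. Let $G$ be a gap of $L^+$. An *ideal segment* of $G$ is a maximal nondegenerate closed arc $I\subset G\cap S^1$ such that, for some side $s$, the endpoints of the chords of $L^-$ crossing $s$ are dense in $I$.

The vertices of the *linkage graph* $\Gamma(G)$ are the sides and the ideal segments of $G$. Two vertices are adjacent if a chord of $L^-$ meets both. Here, meeting a side means crossing it, and meeting an ideal segment means ending in its interior. Write $\Gamma_0(G)$ for the subgraph spanned by the sides.

A side $s$ of $G$ has *high valence* if one of the following holds:

- $s$ lies on a cycle of $\Gamma(G)$ and has valence at least 3;
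- $s$ lies on no cycle and has valence at least 2;
- $\Gamma(G)$ has only two vertices;
- $s$ is a side of two gaps and has valence at least 2 in both linkage graphs.

**Bifoliations.** For $k\ge2$ let
$$M_k=\{t\in[0,1)^{\mathbb Z/2k}:\ t_it_j=0\text{ whenever }j\notin\{i-1,i,i+1\}\}.$$
This is an open disc made of $2k$ squares arranged around the origin. Its $+$ *plaques* are the level sets of the odd coordinates, and its $-$ *plaques* are the level sets of the even coordinates. Thus $M_2$ is a square foliated horizontally and vertically, and for $k\ge3$ the origin is a $k$-prong singularity.

A *bifoliation* is a pair $(\mathcal F^+,\mathcal F^-)$ of singular foliations with charts modelled on the $M_k$. A *box* is a chart with $k=2$. A *pA-bifoliation* is a bifoliation of the plane in which each leaf contains at most one singularity.

The index formula has the following standard consequences for a pA-bifoliation (see [BM, §2.2]). A regular leaf is a properly embedded copy of $\mathbb R$. A singular leaf is a union of $k$ properly embedded rays, its *prongs*. A $+$ leaf and a $-$ leaf meet at most once, so a leaf meets a chart in at most one plaque.

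A *line* is a regular leaf or a union of two adjacent prongs (a *face* in [BBM]). The components of the complement of a leaf are its *sectors*. Each sector is bounded by a line.

For a pA-bifoliation of $D$, saying that $S^1$ is the *circle at infinity* means the following [Bo]:

- **(E1)** each end of a leaf converges to a point of $S^1$;
- **(E2)** only countably many ends converge to any one point;
- **(E3)** uncountably many ends converge into any nonempty open arc.

Write $[l]$ for the pair of endpoints of a line $l$. A $\pm$ line is *marked* if $[l]\in L^\pm$. A *planar completion* of $(L^+,L^-)$ is a pA-bifoliation of $D$ satisfying (E1)–(E3) such that every chord of $L^\pm$ is $[l]$ for some $\pm$ line $l$, and the marked lines of each sign have dense union.

**Theorem 1** ([BBM, Theorem A]). *Two prelaminations $L^+,L^-$ with no common chord have a planar completion if and only if:*

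- **(i)** *the endpoints of the chords of $L$ are dense in $S^1$, and any two chords of $L$ are joined by a chain in $L$;*
- **(ii)** *no edge of a linkage graph lies on two cycles;*
- **(iii)** *no chord of $L^\pm$ is a high-valence side of a gap of $L^\pm$;*
- **(iv)** *no three chords of $L^\pm$ with a common endpoint cross a common chord of $L^\mp$.*

*Any two completions are related by a unique foliation-preserving homeomorphism of $\bar D$ that is the identity on $S^1$.*

## 3. Collapsing the disc

**Proposition 2.** *Let $K^+,K^-$ be closed prelaminations and $K=K^+\cup K^-$. Assume:*

- **(K1)** *neither $K^+$ nor $K^-$ has an isolated chord;*
- **(K2)** *every chord crosses a chord of $K$;*
- **(K3)** *only countably many chords of $K$ end at any one point;*
- **(K4)** *for each gap $T$ of $K^\pm$, no edge of $\Gamma_0(T)$, formed using $K^\mp$, lies on two cycles.*

*Then there are a pA-bifoliation of $D$ satisfying (E1)–(E3) and a continuous surjection $q:\bar D\to\bar D$, equal to the identity on $S^1$, such that:*

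- **(a)** *$q(x)=q(y)$ if and only if no chord of $K$ separates $x$ and $y$. In particular, $q$ maps each chord onto an arc with the same endpoints.*
- **(b)** *The $\pm$ lines are exactly the components of the sets $q(\lambda)\cap D$, for $\lambda\in K^\pm$.*

*Proof.* **Step 1: the map.** By (K2), $K^+$ and $K^-$ are disjoint. By (K1), each nonempty open subset of $K$ contains a Cantor set. Summing measures on countably many such Cantor sets gives a finite measure $\mu$ on $K$ with full support and no atoms.

For $x\notin\lambda$, let $n_\lambda(x)$ be the unit normal to $\lambda$ pointing into the cap that contains $x$. By (K3), the chords of $K$ through any point of $\bar D$ form a null set. So the maps
$$\Phi^\pm(x)=\int_{K^\pm}n_\lambda(x)\,d\mu(\lambda),\qquad \Phi=\Phi^++\Phi^-$$
are defined on $\bar D$, and they are continuous by dominated convergence.

Let $\Sigma$ be the set of chords of $K$ separating $x$ and $y$. Then
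$$\Phi(x)-\Phi(y)=2\int_\Sigma n_\lambda(x)\,d\mu(\lambda),\qquad \langle n_\lambda(x),x-y\rangle>0\ \text{ for }\lambda\in\Sigma .$$
Since $\Sigma$ is open in $K$, it is empty or has positive measure. Hence $\Phi(x)=\Phi(y)$ if and only if no chord of $K$ separates $x$ and $y$. The same holds for $\Phi^\pm$ and $K^\pm$. In particular all fibres are convex, and $\Phi$ is injective on $S^1$ by (K2).

Call a fibre of $\Phi^\pm$ that meets $D$ a $\pm$ *tile*. By (K1), it is either a gap of $K^\pm$ or a chord of $K^\pm$ that is not a side of a gap. In both cases its complement is a disjoint union of caps, which we call the caps of the tile. Each is bounded by a chord of $K^\pm$ that is a limit of chords of $K^\pm$ from within that cap.

**Step 2: charts.** Let $Q$ be a fibre of $\Phi$ that misses $S^1$. It is the intersection of two tiles $T^+$ and $T^-$, whose caps therefore cover $S^1$. Choose a minimal finite subcover and order it cyclically.

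There are more than two caps, since two caps that cover $S^1$ cover $\bar D$. Consecutive caps overlap, so their signs alternate. By minimality, non-consecutive caps are disjoint. We thus have caps $H_1,\dots,H_{2k}$ with $k\ge2$, where odd indices have sign $+$. The chord $\sigma_i$ bounding $H_i$ has its endpoints in $H_{i-1}$ and $H_{i+1}$.

Choose caps $H_i'\subsetneq H_i$, bounded by chords of $K$ of the same sign as $\sigma_i$, that still cover $S^1$. Put $R=\bar D\setminus\bigcup H_i'$, a compact subset of $D$. Let $A_i$ be the set of chords $\lambda\in K$ of that sign which have a cap $H_\lambda$ with $H_i'\subset H_\lambda\subset H_i$. These caps are nested. The set $A_i$ is compact and has nonempty interior in $K$, so $\mu(A_i)>0$. Define
$$t_i(y)=\frac{\mu\{\lambda\in A_i: y\in H_\lambda\}}{\mu(A_i)},\qquad t=(t_1,\dots,t_{2k}).$$
The function $t_i$ is continuous on $\bar D$, vanishes outside $H_i$, and equals 1 on $H_i'$. Moreover, $|t_i(y)-t_i(z)|$ is the proportion of $A_i$ that separates $y$ and $z$. We claim:

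$(\ast)$ *Every $\lambda\in K$ belongs to some $A_i$ or has a cap contained in some $H_j'$.*

Say $\lambda\in K^+$, and let $H$ be a cap of $\lambda$ that misses $T^+$. For odd $i$, the caps $H$ and $H_i'$ are nested or disjoint. If $H\subset H_i'$ we are done. If $H\supset H_i'$, then $H\subset H_i$ and $\lambda\in A_i$. If $H$ misses all the odd $H_i'$, then the arc $H\cap S^1$ is covered by the disjoint even $H_j'$, so $H$ lies in one of them. This proves $(\ast)$.

By $(\ast)$, only chords in the sets $A_i$ can separate points of $R$. So two points of $R$ have the same odd coordinates exactly when they lie in the same $+$ tile, and likewise for even coordinates and $-$ tiles. In particular, $t$ and $\Phi$ have the same fibres on $R$.

Next, $t(R)=\bar M_k$. The inclusion $\subset$ holds because non-consecutive caps are disjoint. Conversely, any $\lambda\in A_i$ and $\lambda'\in A_{i+1}$ cross, because their caps can replace $H_i$ and $H_{i+1}$ in the cover. The crossing point lies in $\bar H_i\cap\bar H_{i+1}$, hence in no other $H_j$, and it lies in $R$. As $\mu$ has no atoms, its coordinates $(t_i,t_{i+1})$ take every value in $[0,1]^2$ as $\lambda$ and $\lambda'$ vary.

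By compactness, $t$ induces a homeomorphism $\Phi(R)\to\bar M_k$. The set $U=\{\max_i t_i<1\}$ is open, is a union of fibres of $\Phi$, and satisfies $Q\subset U\subset R$. So $\Phi(U)$ is a neighbourhood of $\Phi(Q)$ in $\Phi(\bar D)$, disjoint from $\Phi(S^1)$ and homeomorphic to $M_k$. Its plaques are its intersections with the images of tiles. These charts therefore define a bifoliation of $P=\Phi(\bar D)\setminus\Phi(S^1)$.

**Step 3: the plane.** The set $P$ is open in $\mathbb R^2$ by invariance of domain. It is bounded, and it is closed in the complement of the Jordan curve $\Phi(S^1)$. It is nonempty because $\bar D$ does not retract onto $S^1$. So $P$ is the inside of this curve.

By the Schoenflies theorem, $(\Phi|_{S^1})^{-1}$ extends to a homeomorphism $\psi:\Phi(\bar D)\to\bar D$. Put $q=\psi\circ\Phi$ and transport the bifoliation to $D$. This gives (a). The image of a chord is an arc because the restriction of $q$ to it is nonconstant and has connected fibres.

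**Step 4: leaves.** Call a component of $q(\lambda)\cap D$ a *strand* of $\lambda\in K$. It is an open arc, closed in $D$, whose ends converge to points of $S^1$.

In Step 2, the chords of $K$ that meet $Q$ are exactly the $\sigma_i$, by $(\ast)$. The set $t(\sigma_i\cap U)$ is the union of the coordinate axes numbered $i-1$ and $i+1$. Thus a strand follows a leaf and turns into an adjacent prong at each singularity. Every regular point lies on a strand of each sign, and every such turn is made by a strand.

Suppose a $+$ leaf contains two singularities. Then it contains an arc $c$ joining singularities $p\ne p'$ with none in between. Their fibres $Q,Q'$ lie in the same gap $T^+$ of $K^+$. The odd chords $\sigma_i$ at $p$ form a cycle $Z$ in $\Gamma_0(T^+)$, and those at $p'$ form a cycle $Z'$.

If $c$ leaves $p$ along axis $i$, then strands of both $\sigma_{i-1}$ and $\sigma_{i+1}$ follow $c$ to $p'$. Hence $Z$ and $Z'$ share an edge. On the other hand, $Q'$ is connected and misses the $-$ tile of $Q$, so it lies in a single cap of that tile. This cap meets at most two chords of $Z$, whereas $Q'$ meets all the chords of $Z'$, of which there are at least three. So $Z\neq Z'$, contradicting (K4).

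We therefore have a pA-bifoliation whose lines are the strands. This proves (b) and (E1).

Finally, the countably many sides of gaps give countably many lines. Any other $\lambda\in K$ is a tile, so $q(\lambda)$ meets $S^1$ only at its endpoints. It gives a single line $l$, with $[l]=\lambda$. Now (E2) follows from (K3). By (K2), every chord crosses a subset of $K$ of positive measure, hence an uncountable one, and (E3) follows. ∎

## 4. Existence

**Lemma 3.** *If a pair of prelaminations satisfies (i), then:*

- **(a)** *Every chord crosses a chord of $L$. In particular, each chord of $\Lambda^+$ crosses one of $L^-$, and no chord of $L^-$ is contained in a gap of $L^+$.*
- **(b)** *Ideal segments have valence one, and linkage graphs are connected.*

*Proof.* (a) Suppose no chord of $L$ crosses $c$. Then each chord of $L$ lies in the closure of one cap of $c$, and by density both caps meet chords of $L$. No chain joins these, a contradiction.

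(b) Let $G$ be a gap of $L^+$, and $I$ an ideal segment associated with the side $s$. A chord of $L^-$ ending inside $I$ lies between two chords that end in $I$ and cross $s$. It leaves $G$ by (a), so it crosses $s$. Thus $s$ is the only neighbour of $I$.

Each chord of $L^+$ lies on or behind exactly one side of $G$, and every side occurs in this way. If two chords of $L^+$ cross a common chord of $L^-$, their sides are equal or adjacent. So chains in $L$ give paths between any two sides. ∎

For the rest of this section assume (i)–(iv).

**Lemma 4.** *Let $\alpha\in L^+$ be a side of a gap $G$ of $L^+$. Then $\Gamma_0(G)-\alpha$ is connected, and each chord of $\Lambda^-$ crossing $\alpha$ crosses a side adjacent to $\alpha$ in $\Gamma(G)$.*

*Proof.* By (iii), either $\alpha$ has valence at most one, or it has valence two and lies on a cycle. With Lemma 3(b), this gives the first assertion. It also shows that $\alpha$ is not adjacent to an ideal segment. Indeed, that segment would be its only neighbour, and $\Gamma(G)$ would have only two vertices.

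Suppose $\beta\in\Lambda^-$ crosses $\alpha$ and no other side. Then $\beta$ ends at a point $a\in G\cap S^1$. No chord of $L^-$ joins two sides separated by $\beta$, so the sides other than $\alpha$ all lie in the closure of one cap of $\beta$. Hence $\partial G$ contains an arc of $S^1$ from $a$ to an endpoint of $\alpha$.

The chords of $L$ ending inside this arc belong to $L^-$ and must leave $G$ across $\alpha$. Their endpoints are dense in the arc. So $\alpha$ is adjacent to an ideal segment, a contradiction.

Thus $\beta$ crosses a second side, and so do nearby chords of $L^-$. ∎

Let $K^\pm$ be the set of non-isolated chords of $\Lambda^\pm$. It is a closed prelamination. Put $K=K^+\cup K^-$.

**Lemma 5.** *Each isolated chord $\alpha\in\Lambda^+$ has a "root" $r(\alpha)\in K^+\setminus L^+$ such that $\alpha$ and $r(\alpha)$ are sides of a common gap of $L^+$, and every chord of $\Lambda^-$ crossing $\alpha$ crosses $r(\alpha)$.*

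*Proof.* The chord $\alpha$ belongs to $L^+$ and is a side of two gaps. By (iii) and Lemmas 3 and 4, in one of them it has exactly one neighbour, a side $r(\alpha)$. Lemma 4 gives the crossing property.

The linkage graph is connected and has more than two vertices. So $r(\alpha)$ has valence at least two, and at least three if it lies on a cycle. By (iii), $r(\alpha)\notin L^+$. Hence $r(\alpha)$ is not isolated. ∎

Put $r(\lambda)=\lambda$ for $\lambda\in K$. Applying Lemma 5 once for each sign shows that **$r:\Lambda\to K$ takes chains to chains**.

**Lemma 6.** *The pair $(K^+,K^-)$ satisfies (K1)–(K4). Moreover, if a chord is a limit of chords of $\Lambda^+$ from within one of its caps, then it is a limit of chords of $K^+$ from within that cap.*

*Proof.* **(K1).** It suffices to prove the last assertion. Let $\lambda_n\to\lambda$ strictly monotonically in $\Lambda^+$, and let $\beta\in L^-$ cross $\lambda$. For large $n$, $\beta$ crosses $\lambda_n$ and hence $r(\lambda_n)$. No chord of $\Lambda^+$ separates these two, so $r(\lambda_n)$ meets $\beta$ in the closed segment between $\lambda_{n-1}$ and $\lambda_{n+1}$. Thus $r(\lambda_n)\to\lambda$ from within the same cap.

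**(K2).** By Lemma 3(a), it suffices to check (i) for $K$. Each chord of $K$ crosses one of $L$, so any two are joined by a chain in $\Lambda$. Applying $r$ gives a chain in $K$.

For density, let $I$ be an open arc. If some $\alpha\in L$ has both endpoints in $I$, choose $\beta\in L$ crossing it. Then $r(\beta)$ crosses $\alpha$, so it has an endpoint in $I$. Otherwise, infinitely many chords of $L$ join a compact subarc of $I$ to $S^1\setminus I$. They accumulate at a chord of $K$ with an endpoint in $I$.

**(K3).** Suppose uncountably many chords of $\Lambda^+$ end at $a$. They accumulate at a chord, so five of them cross a common $\beta\in L^-$. Chords of $L^+$ close to the middle three cross $\beta$ and separate the outer two, so they also end at $a$. This contradicts (iv).

**(K4).** Let $T$ be a gap of $K^+$, and suppose two cycles of $\Gamma_0(T)$ share an edge. Their union $Y$ has no cut vertex. We find a copy of $Y$ in a linkage graph of $L^+$, contradicting (ii).

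Suppose $\alpha\in\Lambda^+$ separates two vertices of $Y$. Then $\alpha$ passes through the interior of $T$, so it is isolated and $r(\alpha)$ is a side of $T$. By Lemma 5, every edge of $Y$ whose vertices are separated by $\alpha$ has $r(\alpha)$ as a vertex. Since $Y-r(\alpha)$ is connected, $\alpha$ separates $r(\alpha)$ from all other vertices of $Y$.

A vertex $v$ of $Y$ is the root of at most one such $\alpha$: given two, one would separate the other from its root. Let $v^*$ be this chord if it exists, and let $v^*=v$ otherwise. A chord of $\Lambda^+$ separating vertices $v$ and $w$ must be $v^*$ or $w^*$. So none separates $v^*$ and $w^*$, and the chords $v^*$ are distinct sides of one gap $G$ of $L^+$.

A chord of $K^-$ crossing $v$ and $w$ also crosses $v^*$ and $w^*$, as do nearby chords of $L^-$. Thus $\Gamma(G)$ contains a copy of $Y$. ∎

Take the map $q$ and the pA-bifoliation given by Proposition 2.

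**Lemma 7.** *For each $\alpha\in L^+$, the set $q(\alpha)\cap D$ is a $+$ line with the same endpoints as $\alpha$.*

*Proof.* First, $q(\alpha)\subset q(r(\alpha))$. Indeed, if $\beta\in K^-$ crosses $\alpha$, then no chord of $K$ separates $\beta\cap\alpha$ from $\beta\cap r(\alpha)$, so these points have the same image. The points $q(\beta\cap\alpha)$ are dense in the arc $q(\alpha)$ by Proposition 2(a), and the inclusion follows.

By Proposition 2(b), it remains to show that $q(\alpha)$ meets $S^1$ only at its endpoints. Suppose instead that $x\in\alpha$ and $q(x)=a\in S^1\setminus\alpha$. Then no chord of $K$ separates $x$ from $a$. Let $H$ be the cap of $\alpha$ containing $a$. By the last assertion of Lemma 6, $\alpha$ is not a limit of chords of $\Lambda^+$ from within $H$. So it is a side of a gap $G\subset\bar H$ of $L^+$.

Since $q(x)$ is not an endpoint of $\alpha$, there are $\beta,\beta'\in K^-$ crossing $\alpha$ with $x$ strictly between them. Lemma 4 gives a chain
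$$\beta,\ s_1,\ \beta_1,\ s_2,\ \dots,\ s_m,\ \beta'$$
in $\Lambda$, where the $s_j$ are sides of $G$ other than $\alpha$. Apply $r$ to it. By Lemma 5, each $r(s_j)$ lies in $\bar H$ and differs from $\alpha$.

The new chain therefore contains a polygonal path from $\beta\cap\alpha$ to $\beta'\cap\alpha$ that lies in $H\cap D$ apart from its ends. This path must meet the open segment from $x$ to $a$. The chord of $K$ along which it first reaches that segment separates $x$ from $a$, a contradiction. ∎

Finally, a nonempty open set $W\subset D$ meets a $+$ line. So the open set $q^{-1}(W)$ meets a chord of $K^+$, hence one of $L^+$. By Lemma 7, $W$ meets a marked $+$ line. The same holds for $-$, so we have a planar completion. This proves existence.

## 5. Lines in a completion, and uniqueness

From now on we assume only that a planar completion is given.

**Lemma 8.** *No Jordan curve lies in the union of the closures of finitely many $+$ leaves and one $-$ leaf.*

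*Proof.* Uncountably many regular $+$ leaves meet the inside of such a curve $J$. All but finitely many of them meet $J$ at most once, so they have a ray that stays inside $J$. These rays converge to the finite set $J\cap S^1$, contradicting (E2). ∎

It follows that distinct ends of a leaf have distinct limits, and that a line is determined by its chord. We write $l_\alpha$ for the line with chord $\alpha\in L$. It also follows that:

$(\dagger)$ *Two leaves of opposite signs that meet have no common endpoint. Neither do two distinct leaves of one sign that meet a common leaf of the other sign.*

The closure of a line $l$ cuts $\bar D$ into two relatively open *halves*. We match them with the caps of $[l]$ by their arcs on $S^1$. By $(\dagger)$, a $-$ line has points in both halves of a $+$ line if and only if their chords cross. We then say that the lines *cross*. A $+$ line lies in the closure of one half of any other $+$ line, and its chord lies in the closure of the matching cap.

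**Lemma 9.** *If the lines of each sign in a family have dense union, then any two members of the family are joined by a sequence of members, each crossing the next.*

*Proof.* Each box meets members of both signs, and lines of opposite signs meeting a box cross. So all members meeting a given box are joined. Overlapping boxes meet a common member, and the set of regular points is connected. ∎

**Lemma 10.** *Any two distinct points $x,y\in\bar D$ are separated by infinitely many marked lines of one sign with pairwise disjoint closures.*

*Proof.* It suffices to find uncountably many lines separating $x$ and $y$. Indeed, two of them then have the same sign and pass through different plaques of one box. Every line through an intermediate plaque also separates $x$ and $y$. Infinitely many of these plaques lie on marked lines, whose closures are disjoint by $(\dagger)$.

Suppose first that $x\in D$. Take a chart $M_k$ centred at $x$ and not containing $y$. For all but countably many $\varepsilon\in(0,1)$, the plaques $\{t_i=\varepsilon\}$ lie on regular leaves $l_i$. Let $B_i$ be the half of $l_i$ not containing $x$, and let $R=\{\max_i t_i\le\varepsilon\}$.

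The set $R\cup\bigcup B_i$ is open, since it contains the whole chart. It is closed, since $\bar l_i\subset R\cup B_{i-1}\cup B_{i+1}$. So it equals $\bar D$, and some $l_i$ separates $x$ and $y$. Different values of $\varepsilon$ give different lines.

Now suppose $x,y\in S^1$ are separated by only countably many lines. Discard these, together with the countably many lines ending at $x$ or $y$. Each remaining line has both endpoints in one component of $S^1\setminus\{x,y\}$, and both components occur by (E3). The remaining lines of each sign still have dense union, so this contradicts Lemma 9. ∎

**Proof of uniqueness.** Take two completions, with marked lines $l_\alpha$ and $l'_\alpha$. Let $X$ consist of the points of $S^1$ and the crossing pairs $(\alpha,\beta)\in L^+\times L^-$. Define $p:X\to\bar D$ by $p(a)=a$ and $p(\alpha,\beta)=l_\alpha\cap l_\beta$. Define $p'$ in the same way for the second completion. Both maps have dense image, so the compact set
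$$\Delta=\overline{\{(p(\xi),p'(\xi)):\xi\in X\}}\subset\bar D\times\bar D$$
projects onto both factors.

Suppose $p(\xi_n)\to x$ and $p(\eta_n)\to y\ne x$. Among the lines given by Lemma 10, choose $l_\gamma,l_\delta$ so that $l'_\gamma,l'_\delta$ lie in different leaves. This is possible because a leaf contains only finitely many lines. Then $l'_\gamma$ and $l'_\delta$ also have disjoint closures. Name the lines so that the half $B_\gamma\ni x$ of $l_\gamma$ and the half $B_\delta\ni y$ of $l_\delta$ are disjoint. The corresponding halves $B'_\gamma,B'_\delta$ in the second completion have disjoint closures.

The relative position of two lines of the same sign is determined by their chords. So $p(\xi)\in B_\gamma$ implies $p'(\xi)\in\overline{B'_\gamma}$, and likewise for $\delta$. Hence $p'(\xi_n)$ and $p'(\eta_n)$ cannot have the same limit.

By symmetry, $\Delta$ is the graph of a bijection $h$. Since $\Delta$ is compact, $h$ is a homeomorphism. It fixes $S^1$ pointwise. It maps $l_\alpha$ onto $l'_\alpha$, because crossings with marked lines are dense in every line.

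If $h$ maps a box into a chart, the odd coordinates of the image are constant along a dense set of $+$ plaques, hence along all of them. The same holds for even coordinates and $-$ plaques, and for $h^{-1}$. So $h$ preserves the foliations.

Any foliation-preserving homeomorphism fixing $S^1$ pointwise takes $p(\xi)$ to $p'(\xi)$, and so equals $h$. ∎

As a consequence, a homeomorphism of $S^1$ preserving $L^+$ and $L^-$ extends uniquely to an automorphism of the completion. To see this, extend it radially and apply uniqueness to the completion and its image. Group actions therefore extend uniquely, which is [BBM, Theorem B].

## 6. Necessity

**Conditions (i) and (iv).** Lemma 9 gives the chains required in (i). Lemma 10, applied to the endpoints of an arc, gives density. In particular, Lemma 3 is available.

If three chords violated (iv), their lines would lie in one leaf by $(\dagger)$. But at most two lines of a leaf share an endpoint. So (iv) holds.

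For the other two conditions we attach two chords to each sector. Let $S$ be a sector of a $+$ leaf $F$, with boundary line $l$. Let $C(S)$ be the closed cap of $[l]$ matching $S$. These finitely many closed caps contain all chords of $L^+$, hence all chords of $\Lambda^+$.

Take a short segment $\tau$ of a $-$ leaf entering $S$ from a regular point of $l$. Choose marked $+$ lines $l_n$ crossing $\tau$ at points of $S$ that tend monotonically to $l$. The chords $[l_n]$ converge monotonically to a chord $u(S)\in\Lambda^+$ in $C(S)$, possibly $[l]$ itself. Put
$$v(S)=\begin{cases}[l]&\text{if $l$ is marked,}\\ u(S)&\text{otherwise.}\end{cases}$$

**Lemma 11.**

- **(a)** *For sectors $S,S'$ of $F$, no chord of $\Lambda^+$ separates $u(S)$ from $v(S)$, or $v(S)$ from $v(S')$.*
- **(b)** *Suppose $\beta\in L^-$ and $l_\beta$ meets $F$. Then $l_\beta$ passes from a sector $S$ to an adjacent sector $S'$, and it crosses the lines $l_n$ of both sectors for large $n$. The chord $\beta$ crosses $u(S),v(S),v(S'),u(S')$ in this order, with repetitions allowed.*

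*Proof.* (a) It suffices to consider the chord of a marked line $m$. A separating chord would lie in $C(S)$ or $C(S')$, say in $C(S)$. It would differ from $v(S)$, so $m\neq l$. It would therefore separate $[l]$ from $u(S)$. But then $m\subset S$ meets $\tau$ between $l$ and every $l_n$. This is impossible, because $m$ is closed and misses $l$.

(b) The first assertion is read in a chart. A compact piece of the boundary line of a sector has a product neighbourhood in the closed sector. So $l_\beta$ crosses $l_n$ for large $n$. Thus $\beta$ crosses $[l]$ and $[l_n]$, and hence the chords $u(S)$ and $v(S)$ between them. The same holds for $S'$. ∎

**Condition (iii).** Let $\alpha\in L^+$ be a side of a gap $G$ of $L^+$, and let $F$ be the leaf containing $l_\alpha$. Consider the half of $l_\alpha$ that matches the cap of $\alpha$ meeting $G$.

*Case A: this half is a sector $S$ of $F$.* Then $v(S)=\alpha$, and $u(S)\ne\alpha$ because $G\subset C(S)$. By Lemma 11, $u(S)$ is a side of $G$, and every chord of $L^-$ crossing $\alpha$ crosses $u(S)$. So $\alpha$ has valence one.

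There is also a third vertex. If $G$ has no third side, then $\partial G$ contains a nondegenerate arc of $S^1$. Each chord of $L$ ending inside this arc crosses exactly one side, which must be $u(S)$. This gives an ideal segment.

*Case B: this half is not a sector.* Then $F$ is singular, with sectors $S_1,\dots,S_k$ in cyclic order, where $k\geq3$ and $\alpha=v(S_1)$. By Lemma 11(a), the $v(S_i)$ are distinct sides of $G$. Each prong is crossed by a marked $-$ line, so they form a cycle by Lemma 11(b). By the same lemma, each chord of $L^-$ crossing $\alpha$ crosses $v(S_2)$ or $v(S_k)$. So $\alpha$ has valence two and lies on a cycle.

At least one half of every line is a sector, so Case B occurs for at most one gap with side $\alpha$. Hence $\alpha$ does not have high valence.

**Condition (ii).** Let $G$ be a gap of $L^+$, and let $ss'$ be an edge on a cycle of $\Gamma(G)$. By Lemma 3(b), $s$ and $s'$ are sides. Choose $\beta\in L^-$ crossing both, and orient it from $s$ to $s'$.

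The chords of $L^+$ crossing $\beta$ form two nonempty classes: those at or before $s$, and those at or after $s'$. Their lines meet $l_\beta$ in the same order, with ties allowed. Choose $z\in l_\beta$ weakly between the two sets of intersection points, and let $F$ be the $+$ leaf through $z$.

Say $l_\beta$ passes at $z$ from $S$ to $S'$. For large $n$, the lines $l_n$ of $S$ cross $l_\beta$ strictly before $z$, so their chords are in the first class. Thus $u(S)$ lies at or before $s$. Likewise, $u(S')$ lies at or after $s'$.

By Lemma 11, $s$ and $s'$ are therefore consecutive terms of the list $u(S),v(S),v(S'),u(S')$. If they were the first two or the last two, one of them would have valence one by Case A. So $s=v(S)$ and $s'=v(S')$. By Lemma 11(a), the chords $v(S_i)$, for all sectors $S_i$ of $F$, are then distinct sides of $G$.

Assign each side of $G$ to a sector $S_i$ such that $C(S_i)$ contains it, assigning $v(S_i)$ to $S_i$. If a chord of $L^-$ joins sides assigned to different sectors, its line meets $F$. By Lemma 11(b), the edge it defines is $v(S_i)v(S_j)$ for adjacent sectors $S_i,S_j$.

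A cycle through $ss'$ can thus enter and leave the set of sides assigned to $S_i$ only at $v(S_i)$, so it visits no other side in that set. It must be the cycle $v(S_1),\dots,v(S_k)$. Hence $ss'$ lies on only one cycle.

This proves (ii) and completes the proof of Theorem 1. ∎
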